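\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}

\begin{document}

\title[Relative free Rota--Baxter algebras]{Relative free Rota--Baxter algebras, rooted forests and the word problem}
\author{Claude}
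\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard and Guo described the free Rota--Baxter algebra on a module by decorated rooted forests. We give a forest description of the Rota--Baxter algebra freely generated by an algebra on which part of the operator is prescribed. Besides free algebras on modules and on algebras, this covers free algebras over a given Rota--Baxter algebra, free products and the unitarization. Over a field the decorated forests always span. In the unitary case they are independent exactly when a nonresonance condition holds, and for everywhere defined operators we express this condition by eigenvalues and Jordan blocks.

No effective normal form covers all resonant cases. For every rational weight there are finite-dimensional nilpotent Rota--Baxter algebras over $\QQ$ whose free product has unsolvable word problem, and there is one whose unitarization has unsolvable word problem.
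\end{abstract}

\maketitle

\section{Introduction}

This paper uses decorated forests to construct the Rota--Baxter algebra freely generated by a module together with given Rota--Baxter algebras, and more generally by an algebra with a partially defined operator. We find the exact range of validity of the construction. We then show that outside this range the word problem can be unsolvable.
\medskip

Fix an element $\lambda$ of the base ring. Following Baxter~\cite{Ba} and Rota~\cite{Ro}, a {\bf Rota--Baxter algebra} of weight $\lambda$ is an associative algebra with a linear operator $P$ such that
\begin{equation}\label{eq:RB}
P(x)P(y)=P\big(P(x)y+xP(y)+\lambda xy\big)
\end{equation}
for all $x,y$. Universal objects exist for formal reasons. As Cartier stressed~\cite{Ca}, the real task is to solve their word problem explicitly. For free commutative algebras this was done in~\cite{Ro,Ca,GK}. Ebrahimi-Fard and Guo did it for the free noncommutative algebra on a module~\cite[Theorems 3.4 and 3.6]{EG1}, and on an algebra with a basis~\cite{EG2}. Gr\"obner--Shirshov methods followed~\cite{BCQ,BCD,DK}, as did Gubarev's bases for enveloping Rota--Baxter algebras of pre- and postassociative algebras~\cite{Gu1} and for free Poisson Rota--Baxter algebras~\cite{Gu2}.

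Less is known when the generators already carry an operator. The unitarization of a Rota--Baxter algebra is obtained in~\cite[Theorem 4.3]{EG1} by generators and relations, and so is the commutative coproduct in~\cite{CG}. Guo, Xie and Zhang~\cite{GXZ} recently characterized the augmented extensions of an operator on $A$ to $\bfk\oplus A$. We know of no earlier normal form for the unitarization or for the noncommutative free product. The normal form of~\cite{EG1} comes from reading Eq.~(\ref{eq:RB}) from left to right, and this does not carry over. For instance, if $P(a)=a$ and $\lambda=0$, then $aP(x)$ is rewritten as $P(ax)+P(aP(x))$, and the process never stops. We allow products of values of $P$ and restrict the arguments of $P$ instead. For the free nonunitary algebra on a set, a basis of this second kind is due to Dotsenko and Khoroshkin~\cite{DK}.
\medskip

In Section~\ref{sec:pairs} we encode an algebra $A$ with prescribed values of $P$ as a pair $(A,S)$ and attach to it an algebra $F$ of decorated forests. The results are as follows.
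\begin{enumerate}
\item The algebra $F$ maps onto the free unitary Rota--Baxter algebra on $(A,S)$, and the map is bijective if and only if the pair is nonresonant (Theorem~\ref{thm:main}). This holds for all pairs over a field and for split pairs over any commutative ring. There is a nonunitary version (Theorem~\ref{thm:nonunit}). The free algebras of~\cite{EG1,EG2} belong to the case $S=0$, which is always split and nonresonant.
\item For free products, unitarizations and free algebras over a Rota--Baxter algebra, nonresonance is an explicit spectral condition (Theorem~\ref{thm:prod}). It holds for idempotent operators of weight $-1$, for integration and for summation.
\item Both the free product and the unitarization of finite-dimensional Rota--Baxter algebras can have unsolvable word problem (Theorem~\ref{thm:undec}).
\end{enumerate}
The last result may be compared with Sapir's amalgams of finite semigroups with unsolvable word problem, see~\cite[\S 7.2]{Sa}. In our examples nothing is amalgamated.
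\medskip

\noindent{\bf Notations.}
The base ring $\bfk$ is commutative with unit and the weight $\lambda\in\bfk$ is fixed. Algebras are associative, and are not assumed unitary unless we say so. For an algebra $A$ we put $\tilde A=\bfk\oplus A$. The tensor algebra of $M$ is $T(M)=\bfk\oplus T^+(M)$, and $*$ is the free product of unitary algebras.

\section{Rota--Baxter pairs and normal forests}\label{sec:pairs}

\subsection{Operators as graphs}
Let $K=\bfk[t]/(t^2-\lambda t)$. For a module $X$ write $X_K=X\ot K=X\oplus tX$, and define
\[
\delta:X_K\to X,\qquad \delta(x+ty)=y.
\]
A $\bfk$-submodule $\Gamma\subseteq X_K$ is a {\bf graph} if $\delta:\Gamma\to X$ is bijective, that is, if $\Gamma=(P+t)X$ for an operator $P$ on $X$. A graph meets $X$ only in $0$. If $R$ is an algebra, then
\[
(P(x)+tx)(P(y)+ty)=P(x)P(y)+t\big(P(x)y+xP(y)+\lambda xy\big).
\]
So Rota--Baxter operators on $R$ correspond to graphs that are subalgebras of $R_K$. We denote this subalgebra by $\Gamma(R)$. This description is well known, see~\cite{At,STS,Uc}.

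\begin{defn}
A {\bf Rota--Baxter pair} $(A,S)$ is an algebra $A$ with a $\bfk$-subalgebra $S\subseteq A_K$. A {\bf morphism} from $(A,S)$ to a Rota--Baxter algebra $R$ is an algebra homomorphism $f:A\to R$ whose $K$-linear extension sends $S$ into $\Gamma(R)$. We write $U(A,S)$ for the unitary Rota--Baxter algebra with a universal morphism from $(A,S)$, and $U^0(A,S)$ for the nonunitary one.
\end{defn}

Both algebras are generated by $A$, subject to the multiplication of $A$ and to the relations $P(y)=x$ for $x+ty\in S$.

\begin{defn}
For $m\geq1$, let $S_m\subseteq (A^{\ot m})_K$ be the $\bfk$-span of the elements $s_1\ot_K\cdots\ot_K s_m$ with $s_i\in S$. The pair is {\bf nonresonant} if $\delta$ is injective on every $S_m$, that is, $S_m\cap A^{\ot m}=0$. It is {\bf split} if there are decompositions
\begin{equation}\label{eq:split}
A^{\ot m}=\delta(S_m)\oplus C_m,\qquad m\geq 1.
\end{equation}
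\end{defn}

Over a field every pair is split. Over any ring, $(A,0)$ is split and nonresonant, with $C_m=A^{\ot m}$. In particular $U(T^+(M),0)$ is the free unitary Rota--Baxter algebra on the module $M$. Until the end of Section~\ref{sec:free} we fix a split pair and the modules $C_m$.

\subsection{The algebra of normal forests}
Let $H$ be the commutative algebra with basis $h_0=1,h_1,h_2,\dots$ and product
\[
h(z)h(z')=h(z+z'+\lambda zz'),\qquad h(z)=\sum_{n\geq 0}h_nz^n.
\]
Since $(1+tz)(1+tz')=1+t(z+z'+\lambda zz')$, the rule $h(z)\mapsto(1+tz)h(z)$ is a homomorphism $H\to H_K$. It maps the ideal $H^+=\bigoplus_{n\ge1}\bfk h_n$ onto the graph of $h_n\mapsto h_{n+1}$, which is therefore a Rota--Baxter operator. The initial unitary Rota--Baxter algebra has the basis $P^n(1)$, $n\geq 0$, by~\cite[Theorem 3.4]{EG1} with $M=0$. Hence it is $H$.

Give $h_n$ degree $n$ and $A$ degree $0$. For a module $Y$ graded in positive degrees, consider the algebra
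\[
G=H*T(Y)=\bigoplus_{n\geq0}H\ot(Y\ot H)^{\ot n}=\bfk\oplus G^+.
\]
It is graded as a module, and its part $G^+$ of positive degree is an ideal. Put
\begin{equation}\label{eq:F}
F=\tilde A*G=G\oplus\bigoplus_{m\geq1}A^{\ot m}\ot G^{(m)},\qquad
G^{(m)}=G\ot(G^+)^{\ot(m-1)}\ot G.
\end{equation}
Here $c\ot(g_0\ot\cdots\ot g_m)$, for $c=\sum a_1\ot\cdots\ot a_m$, stands for the product
\[
c[g_0,\dots,g_m]:=\sum g_0a_1g_1\cdots a_mg_m.
\]
Let $Z=\bigoplus_{m\geq1}C_m\ot(G^+)^{\ot(m-1)}$ be the span of the elements $c[1,g_1,\dots,g_{m-1},1]$ with $c\in C_m$ and $g_i\in G^+$. Then $GZ=G\ot Z$ and $GZG=G\ot Z\ot G$ are direct summands of $F$, and
\begin{equation}\label{eq:Fsplit}
F=G\oplus GZG\oplus\bigoplus_{m\geq1}\delta(S_m)\ot G^{(m)}.
\end{equation}
The component of $GZ$ of degree $d$ depends only on $Y_1,\dots,Y_d$. So we may define $Y$ recursively by
\begin{equation}\label{eq:Y}
Y=\lc GZ\rc,
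\end{equation}
where $\lc X\rc=\{\lc x\rc\mid x\in X\}$ is a copy of the module $X$ with degrees raised by one. From now on $Y$ is this module.

The algebra $F$ has the following description. Consider planar rooted forests, possibly empty, with black and white vertices, in which all white vertices are leaves. The roots count as siblings. A {\bf ladder} is a tree with only black vertices and only one leaf.

\begin{defn}
Such a forest is {\bf normal} if
\begin{enumerate}
\item no two adjacent siblings are both white or both roots of ladders, and
\item every black vertex is the root of a ladder or has a white rightmost child.
\end{enumerate}
\end{defn}

Let $m(v)$ be the number of white children of $v$, let $m(\tau)$ be the number of white roots of the forest $\tau$, and put $C_0=\bfk$.

\begin{prop}\label{pp:forest}
As a module,
\[
F=\bigoplus_{\tau\ {\rm normal}}\Big(A^{\ot m(\tau)}\ot\bigotimes_{v\ {\rm black}}C_{m(v)}\Big),
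\]
and the degree is the number of black vertices.
\end{prop}
\begin{proof}
Draw $h_n$ as the ladder with $n$ vertices, a tensor factor $A$ as a white vertex, and $\lc\ \rc$ as grafting onto a black root. By Eq.~(\ref{eq:F}), $F$ is the direct sum of the tensor words in $A$, $Y$ and the $h_n$, $n\geq1$, in which no two factors $A$ and no two ladders are adjacent. The summand $GZ$ consists of the words ending in $A$, with their $m$ factors $A$ jointly restricted to $C_m$. Now apply Eq.~(\ref{eq:Y}) and induction on the degree.
\end{proof}

Each angle between black siblings contains at most one white leaf, so this is a form of angular decoration. The product concatenates forests. Two white roots that meet are multiplied in $A$, and two ladders that meet are multiplied in $H$.

\section{Free Rota--Baxter algebras on a pair}\label{sec:free}

\subsection{The free unitary Rota--Baxter algebra}
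Let $f$ be a morphism from $(A,S)$ to a unitary Rota--Baxter algebra $R$. Since $F=\tilde A*H*T(Y)$, recursion on the degree gives a unique unitary algebra homomorphism $\Phi_f:F\to R$ with
\begin{equation}\label{eq:Phi}
\Phi_f|_A=f,\qquad \Phi_f(h_n)=P^n(1),\qquad \Phi_f(\lc u\rc)=P(\Phi_f(u))\quad(u\in GZ).
\end{equation}
Write $\Phi:F\to U(A,S)$ for the map given by the universal morphism. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $(A,S)$ be a split Rota--Baxter pair over a commutative ring. Then $\Phi$ is surjective, and the following are equivalent.
\begin{enumerate}
\item The pair $(A,S)$ is nonresonant.
\item The map $\Phi:F=\tilde A*H*T(Y)\to U(A,S)$ is an isomorphism.
\item The map $\Phi$ is injective on the subalgebra $\tilde A*H$.
\end{enumerate}
\end{theorem}

Condition (c) does not involve forests. So resonance is a property of $U(A,S)$ itself and not of our choice of normal form.

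\subsection{The proof of Theorem~\ref{thm:main}}
Define a unitary algebra homomorphism $\sigma:G\to F_K$ by
\[
\sigma(h_n)=h_n+th_{n-1}\quad(n\geq1),\qquad \sigma(\lc u\rc)=\lc u\rc+tu.
\]
Let $\Gamma_F$ be the $\bfk$-subalgebra of $F_K$ generated by $S$ and $\sigma(G^+)$. These two are subalgebras, so $\Gamma_F$ is spanned by their alternating products. It is thus the image of the map
\[
\iota:\Sigma:=G^+\oplus\bigoplus_{m\geq1}S_m\ot G^{(m)}\to F_K
\]
that is $\sigma$ on $G^+$ and sends $s\ot(g_0\ot\cdots\ot g_m)$ to $s[\sigma g_0,\dots,\sigma g_m]$. We must decide when $\Gamma_F$ is a graph.

The degree defines algebra filtrations on $G$ and $F$. The algebras $\gr G$ and $\gr F$ have the same underlying modules as $G$ and $F$. The only change is that the product of $H$ becomes $h(z)h(z')=h(z+z')$. Write $\sigma(g)=g+t\theta(g)$. Then
\[
\theta(gg')=\theta(g)g'+g\theta(g')+\lambda \theta(g)\theta(g').
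\]
So $\theta$ lowers the filtration by one and induces a derivation $\partial:\gr G\to\gr F$ of degree $-1$, with $\partial h_n=h_{n-1}$ and $\partial\lc u\rc=u$. Its values lie in $G\oplus GZG$.

\begin{lemma}\label{lem:partial}
The map $\partial:G^+\to G\oplus GZG$ is bijective.
\end{lemma}
\begin{proof}
All products in this proof are taken in $\gr F$. We first separate $H$ from $G$, in the manner of Lazard elimination. For $y\in Y$ put
\[
y(z)=h(z)\,y\,h(-z)=\sum_{n\geq0}y^{(n)}z^n.
\]
Let $Y'$ be the direct sum of copies of $Y$ indexed by $n\geq0$, the $n$-th copy being mapped to $G$ by $y\mapsto y^{(n)}$. We have
\begin{align*}
y_1(z_1)\cdots y_n(z_n)h(z_0)&=h(z_1)y_1h(z_2-z_1)y_2\cdots y_nh(z_0-z_n),\\
h(z_0)y_1(z_1)\cdots y_n(z_n)&=h(z_0+z_1)y_1h(z_2-z_1)y_2\cdots y_nh(-z_n).
\end{align*}
The coefficients of $h(z_0)\ot\cdots\ot h(z_n)$ form a basis of $H^{\ot(n+1)}$. This remains so after a linear change of variables that is invertible over $\mathbb Z$. Hence multiplication gives bijections
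\begin{equation}\label{eq:elim}
T(Y')\ot H\cong G\cong H\ot T(Y').
\end{equation}

Let $\partial_0$ and $\partial_1$ be the components of $\partial$ in $G$ and $GZG$. Both are derivations, and $\partial_0Y=0=\partial_1H$. From $\partial_0h(z)=zh(z)$ we get $\partial_0y(z)=0$. So in the decomposition
\[
G^+=T^+(Y')\oplus \big(T(Y')\ot H^+\big),
\]
the map $\partial_0$ kills the first summand and sends the second bijectively onto $G$. It remains to prove that $\partial_1:T^+(Y')\to GZG$ is bijective.

For $u\in GZ$ we have
\[
\partial_1\big(\lc u\rc^{(n)}\big)=(-1)^nuh_n+\sum_{j<n}(-1)^j(h_{n-j}u)h_j.
\]
By triangularity, $\partial_1:Y'\to GZ\ot H$ is bijective. By Eq.~(\ref{eq:elim}), so is
\[
\beta:T^+(Y')\to GZG,\qquad y_1\cdots y_n\mapsto\partial_1(y_1)y_2\cdots y_n\qquad(y_i\in Y').
\]
This is the first term of the Leibniz expansion of $\partial_1(y_1\cdots y_n)$. For $i\geq2$, the element $y_1\cdots y_{i-1}\partial_1(y_i)$ lies in $GZ\ot H$, so it equals $\partial_1(y')$ for some $y'\in Y'$. The $i$-th term is then $\beta(y'y_{i+1}\cdots y_n)$. Thus $\beta^{-1}\partial_1-\id$ strictly lowers the tensor length on $T^+(Y')$, and $\partial_1$ is bijective.
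\end{proof}

\begin{lemma}\label{lem:graph}
The map $\delta\iota:\Sigma\to F$ is surjective. It is bijective if $(A,S)$ is nonresonant.
\end{lemma}
\begin{proof}
Grade $S_m\ot G^{(m)}$ by the degree of $G^{(m)}$, and grade the summand $G^+$ of $\Sigma$ by its degree minus one. Then $\delta\iota$ preserves the resulting increasing filtrations. Since $\sigma(g)-g$ has lower degree than $g$, the associated graded map is the direct sum of
\[
\partial:G^+\to G\oplus GZG\qquad\text{and}\qquad
\delta\ot\id:S_m\ot G^{(m)}\to\delta(S_m)\ot G^{(m)},\quad m\geq1.
\]
By Eq.~(\ref{eq:Fsplit}) and Lemma~\ref{lem:partial} it is surjective, and it is bijective for a nonresonant pair. The filtrations are exhaustive and start in degree $0$, so the same holds for $\delta\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $U=U(A,S)$. By Eq.~(\ref{eq:Phi}), $\Phi$ sends the generators of $\Gamma_F$ into $\Gamma(U)$. Hence $\Phi(\Gamma_F)\subseteq\Gamma(U)$. For $x\in F$, Lemma~\ref{lem:graph} gives $x'\in F$ with $x'+tx\in\Gamma_F$, and then $P(\Phi(x))=\Phi(x')$. So the image of $\Phi$ is a unitary Rota--Baxter subalgebra containing the image of $A$. It is therefore $U$.

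(a)$\Rightarrow$(b). By Lemma~\ref{lem:graph}, the subalgebra $\Gamma_F$ is a graph. It makes $F$ a Rota--Baxter algebra with $P^n(1)=h_n$ and $P(u)=\lc u\rc$ for $u\in GZ$. The inclusion of $A$ is a morphism from $(A,S)$ to $F$, and induces $\Psi:U\to F$. Both $\Psi\Phi$ and $\id_F$ satisfy Eq.~(\ref{eq:Phi}) for this inclusion. So $\Psi\Phi=\id_F$ and $\Phi$ is injective.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $c\in S_m\cap A^{\ot m}$. For $\mathbf i=(i_1,\dots,i_{m-1})$ with all $i_j\geq0$, put $c_{\mathbf i}=c[1,h_{i_1},\dots,h_{i_{m-1}},1]$. Since $c\in S_m$, the element $c[1,\sigma h_{i_1},\dots,\sigma h_{i_{m-1}},1]$ lies in $\Gamma_F$. It equals $c_{\mathbf i}$ plus $t$ times a linear combination of elements $c_{\mathbf j}$ with smaller sum of indices. By induction on this sum, $\Phi(c_{\mathbf i})\in\Gamma(U)\cap U=0$. Now (c) gives $c[1,h_1,\dots,h_1,1]=0$, and so $c=0$ by Eq.~(\ref{eq:F}).
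\end{proof}

In the nonresonant case the proof also gives the operator:
\begin{equation}\label{eq:P}
P(x)+tx=\iota(\delta\iota)^{-1}(x),\qquad x\in F.
\end{equation}
For example, $P(\lc u\rc)=h_1\lc u\rc-\lc h_1u\rc-\lambda\lc u\rc$ for $u\in GZ$.

\subsection{The free nonunitary Rota--Baxter algebra}
In this subsection put $G=T(Y)$, define $G^{(m)}$ and $Z$ as before, and replace Eq.~(\ref{eq:Y}) by $Y=\lc Y\oplus GZ\rc$. Let $F^0=G^+\oplus\bigoplus_{m\geq1}A^{\ot m}\ot G^{(m)}$, the nonunitary free product of $A$ and $T^+(Y)$. It is given by the formula of Proposition~\ref{pp:forest}, where the sum is now over the nonempty forests without adjacent white siblings in which each black vertex has either a white rightmost child or a single child that is black. Eq.~(\ref{eq:Phi}), without the $h_n$ and with $u\in Y\oplus GZ$, defines $\Phi^0:F^0\to U^0(A,S)$.

\begin{theorem}\label{thm:nonunit}
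For a split pair, $\Phi^0$ is surjective. If the pair is nonresonant, then $\Phi^0$ is bijective. The converse holds if $\bfk$ is a field and $\delta(S)\neq A$.
\end{theorem}
\begin{proof}
Define $\sigma,\iota,\partial$ as before. We claim that $\partial:G^+\to G^+\oplus GZG$ is bijective. The target is $(Y\oplus GZ)\ot G$, so $\beta(y_1\cdots y_n)=\partial(y_1)y_2\cdots y_n$ defines a bijection onto it. For $i\geq 2$, the $i$-th Leibniz term of $\partial(y_1\cdots y_n)$ is
\[
\beta\big(\lc y_1\rc y_2\cdots\partial(y_i)\cdots y_n\big)\quad\text{or}\quad
\beta\big(\lc y_1\cdots y_{i-1}\partial(y_i)\rc y_{i+1}\cdots y_n\big),
\]
according as $\partial(y_i)$ lies in $Y$ or in $GZ$. So $\beta^{-1}\partial-\id$ preserves the total degree and strictly raises the degree of the first letter. It is therefore locally nilpotent, which proves the claim. The first two assertions now follow by the proofs of Lemma~\ref{lem:graph} and Theorem~\ref{thm:main}.

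Let $\bfk$ be a field and let the pair be resonant with $C_1\neq0$. Then $Y\neq0$, so $\gr(\delta\iota)$ is surjective and kills a homogeneous $\xi\neq0$. By this surjectivity, $\delta\iota(\xi)=\delta\iota(\xi')$ for some $\xi'$ of lower filtration. View $\Sigma$ as a subspace of $F_K$. Then $\iota$ is the inclusion plus terms of lower degree in $F_K$, so it is injective. Hence $\iota(\xi-\xi')$ is a nonzero element of $F^0$. Its image lies in $\Gamma(U^0)\cap U^0=0$, where $U^0=U^0(A,S)$.
\end{proof}

\section{Free products and unitarization}\label{sec:prod}

In this section $\bfk$ is a field, with algebraic closure $\bar\bfk$.

\subsection{Resonance and the spectrum}
Define $\pi_n,\delta_n\in\bfk[x_1,\dots,x_n]$ by
\[
(x_1+t)\cdots(x_n+t)=\pi_n+t\delta_n.
\]
So $\pi_n=x_1\cdots x_n$ and $\lambda\delta_n=\prod_i(x_i+\lambda)-\pi_n$. For $\lambda=0$ we have $\delta_n=\sum_i\prod_{j\neq i}x_j$. If $P$ is an operator on a space $V$, let $x_i$ act on $V^{\ot n}$ by $P$ in the $i$-th factor. Call $P$ {\bf nonresonant} if $\ker\delta_n\subseteq\ker\pi_n$ on $V^{\ot n}$ for every $n\geq1$.

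\begin{prop}\label{pp:spec}
An operator $P$ on a space $V$ of any dimension is resonant if and only if one of the following holds.
\begin{enumerate}
\item[(R1)] There are nonzero eigenvalues $\alpha_1,\dots,\alpha_n$ of $P$ on $V\ot\bar\bfk$, with $n\geq 2$ and repetitions allowed, such that
\[
\prod_i(1+\lambda/\alpha_i)=1\ \text{ if }\lambda\neq0,\qquad \sum_i1/\alpha_i=0\ \text{ if }\lambda=0.
\]
\item[(R2)] Either $\lambda\neq0$, $\ker P^2\neq\ker P$ and $\ker(P+\lambda)^2\neq\ker(P+\lambda)$, or $\lambda=0$ and $\ker P^3\neq\ker P^2$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $\bfk=\bar\bfk$. The space $V$ is the union of its finitely generated $\bfk[P]$-submodules, and each of these is a direct sum of free cyclic modules and Jordan blocks. So $P$ is nonresonant if and only if $\ker\delta_n\subseteq\ker\pi_n$ on every tensor product of such cyclic submodules of $V$. Such a product is a ring $R=\bfk[x_1,\dots,x_n]/(f_1,\dots,f_n)$, with $f_i=0$ or $f_i=(x_i-\alpha_i)^{r_i}$.

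Under (R1), the tensor product of the eigenvectors is killed by $\delta_n$ but not by $\pi_n$. Under (R2) take $n=2$, so that $\delta_2=x_1+x_2+\lambda$. If $\lambda\neq0$, use the element $x_1-(x_2+\lambda)$ modulo $(x_1^2,(x_2+\lambda)^2)$. If $\lambda=0$, use $x_1^2-x_1x_2+x_2^2$ modulo $(x_1^3,x_2^3)$. Each is killed by $\delta_2$ but not by $\pi_2$.

Assume that neither condition holds. We use induction on $n$, starting from $\delta_1=1$. Suppose first that some $f_i$ is zero, say $R=R'[x_n]$. We have $\delta_n=x_n\delta_{n-1}+\pi_{n-1}+\lambda\delta_{n-1}$. If $\delta_n$ kills $w=\sum_jw_jx_n^j$, then
\[
\delta_{n-1}w_{j-1}+(\pi_{n-1}+\lambda\delta_{n-1})w_j=0\qquad\text{for all }j.
\]
By descending induction on $j$, every $w_j$ is killed by $\delta_{n-1}$ and hence by $\pi_{n-1}$. So $\pi_nw=0$.

Now let all $f_i$ be nonzero, so that $R$ is local. It suffices to show $\pi_n\in\delta_nR$. We may assume $\delta_n(\alpha_1,\dots,\alpha_n)=0$, since otherwise $\delta_n$ is a unit. As (R1) fails, some $\alpha_i$ is $0$. If $\lambda=0$, then $x_i^2=0$ and so $\pi_n=x_i\delta_n$. If $\lambda\neq0$, then also some $\alpha_j$ is $-\lambda$. As (R2) fails, $x_i=0$ or $x_j+\lambda=0$ in $R$. Accordingly $\pi_n=0$ or $\pi_n=-\lambda\delta_n$.
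\end{proof}

\subsection{The free algebra on a module over given Rota--Baxter algebras}
Let $(A_i,P_i)$, $i\in I$, be Rota--Baxter algebras and let $M$ be a vector space. Let $A$ be the nonunitary free product of the algebras $A_i$ and $T^+(M)$, and let $S\subseteq A_K$ be generated by the $\Gamma(A_i)$. Then $U(A,S)$ and $U^0(A,S)$ are the unitary and nonunitary Rota--Baxter algebras freely generated by $M$ and the Rota--Baxter algebras $A_i$. As in~\cite[\S4]{EG1}, the unit of $U(A,S)$ is new even if some $A_i$ has one. For $M=0$, $U^0(A,S)$ is the {\bf free product} of the $A_i$. If moreover $I$ has one element, $U(A,S)$ is the {\bf unitarization}.

The space $A$ is the direct sum of the nonempty tensor words in $M$ and the $A_i$ that contain no subword $A_i\ot A_i$. So $A^{\ot m}$ is a direct sum indexed by $m$-tuples of such words. Let $C_m$ be the direct sum of
\begin{itemize}
\item all summands that involve $M$, and
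\item a complement of $\delta_nV$ in each remaining summand $V=A_{i_1}\ot\cdots\ot A_{i_n}$.
\end{itemize}

\begin{theorem}\label{thm:prod}
With these spaces $C_m$, the map $\Phi:F\to U(A,S)$ is an isomorphism if and only if the operator $\bigoplus_iP_i$ on $\bigoplus_iA_i$ satisfies neither {\rm(R1)} nor {\rm(R2)}. In that case $\Phi^0:F^0\to U^0(A,S)$ is an isomorphism too. If in addition $\bfk$ is computable and $M\oplus\bigoplus_iA_i$ is finite-dimensional, both algebras have solvable word problem.
\end{theorem}
\begin{proof}
The space $S$ is spanned by the products of elements of the $\Gamma(A_i)$ in which neighbors have different indices. So $S_m$ is the direct sum of the spaces $(\pi_n+t\delta_n)V$, over the summands $V=A_{i_1}\ot\cdots\ot A_{i_n}$ of $A^{\ot m}$. This gives Eq.~(\ref{eq:split}). The map $\delta$ is injective on $(\pi_n+t\delta_n)V$ exactly when $\ker\delta_n\subseteq\ker\pi_n$ on $V$. Every sequence $(i_1,\dots,i_n)$ occurs, already for $m=n$. So the pair is nonresonant if and only if $\bigoplus_iP_i$ is. Now apply Proposition~\ref{pp:spec} and Theorems~\ref{thm:main} and~\ref{thm:nonunit}.

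Under the finiteness assumption the complements are found by linear algebra, one summand at a time. Then $F$ and $\Sigma$ have effectively listed bases in which the product of $F$ and the bijection $\delta\iota$ are computable. So is $P$, by Eq.~(\ref{eq:P}). The same applies to $F^0$.
\end{proof}

\begin{exam}
An operator without eigenvalues is nonresonant. This covers $P(f)(x)=\int_0^xf$ on continuous functions and $P(a)_n=\sum_{i<n}a_i$ on sequences. An operator with $P^2=-\lambda P$ is nonresonant as well. This covers the projection of Laurent series onto their pole parts.

For the unitarization of $(A,P)$ we have $C_1=0$ and $C_m\cong A^{\ot m}/\delta_nA^{\ot m}$. If $P^2=-\lambda P$ and $\lambda\neq0$, one can take for $C_m$ the sum of the $m$-fold tensor products of $\ker P$ and $\operatorname{im}P$ in which both occur. If every $\delta_m$ is invertible, then $Y=0$ and the unitarization is $\tilde A*H$.
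\end{exam}

\section{The word problem in the resonant case}\label{sec:undec}

It is natural to hope for a finer normal form that also covers the resonant operators. Our second main result shows that no effective one exists. The {\bf word problem} asks whether two expressions, built from given generators by linear combinations, products and $P$, have the same value.

\begin{theorem}\label{thm:undec}
Let $\bfk=\QQ$ and $\lambda\in\QQ$. There are finite-dimensional nilpotent Rota--Baxter algebras $A$ and $B$ of weight $\lambda$ such that the word problem is unsolvable
\begin{enumerate}
\item in the free product of $A$ and $B$, and
\item in the unitarization of $A\times B$.
\end{enumerate}
\end{theorem}

The unitarization is a retract of the free unitary Rota--Baxter algebra over $A\times B$ on any module. So those algebras have unsolvable word problem too.

The proof uses resonance twice. It first makes certain operators commute, and then imposes relations on a tensor product. From now on $\bfk=\QQ$, and of the earlier symbols we keep only $K$, $t$, $\delta$, $\Gamma$ and the tilde.

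\subsection{Marked bimodules}
Let $A,B$ be Rota--Baxter algebras. A {\bf marked bimodule} is an $(A,B)$-bimodule $N$ with a subspace $\Gamma(N)\subseteq N_K$ that is stable under $\Gamma(A)$ on the left and $\Gamma(B)$ on the right. A {\bf morphism} is a bimodule map that preserves these subspaces. If $\Gamma(N)$ is a graph, then $N$ is a {\bf Rota--Baxter bimodule}, with operator again denoted by $P$. One-sided Rota--Baxter modules are defined in the same way. The tensor product of a left and a right Rota--Baxter module is marked by the span of the elements $\gamma\ot_K\gamma'$, with $\gamma,\gamma'$ in the two graphs.

\begin{lemma}\label{lem:push}
Let $Y=Y_0\oplus Y_1$ be a marked bimodule, where $Y_0$ is a subbimodule and $Y_1$ is a subspace. Suppose $\Gamma(Y)=\Gamma_0\oplus\Gamma_1$, where $\Gamma_0\subseteq(Y_0)_K$ and $\Gamma_1$ is a graph in $(Y_1)_K$. Then any morphism from $(Y_0,\Gamma_0)$ to a Rota--Baxter bimodule $N$ extends to a morphism from $Y$ to a Rota--Baxter bimodule $N\oplus Y_1$ containing $N$.
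\end{lemma}
\begin{proof}
The pushout of the bimodule maps $N\leftarrow Y_0\to Y$ is $N\oplus Y_1$ as a space. The sum of the images of $\Gamma(N)$ and $\Gamma(Y)$ is stable, and it equals the graph $\Gamma(N)\oplus\Gamma_1$.
\end{proof}

A {\bf twist} is an element $\kappa=1+zt\in K$ with $1+\lambda z\neq0$. The twists form a group under multiplication. For an operator $u$ on a finite-dimensional space $X$ we have $\kappa(u+t)=u+t(1+z(u+\lambda))$. The operator $1+z(u+\lambda)$ is invertible for all but finitely many $\kappa$, and for all $\kappa$ if the eigenvalues of $u$ lie in $\{0,-\lambda\}$. When it is invertible,
\begin{equation}\label{eq:twist}
u_\kappa+t=\kappa(u+t)(1+z(u+\lambda))^{-1},\qquad u_\kappa:=u(1+z(u+\lambda))^{-1}.
\end{equation}
So $\kappa(u+t)X$ is the graph of $u_\kappa$, a polynomial in $u$. The same then holds on $u$-stable subspaces and on the quotients by them. We will also use
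\begin{equation}\label{eq:tK}
tK=\QQ t,\qquad (t-\lambda)K=\QQ(t-\lambda),\qquad t(t-\lambda)=0.
\end{equation}
Fix a twist $\kappa$ of infinite order, say $z=1$ if $\lambda=0$ and $z=1/\lambda$ otherwise.

\subsection{Encoding a monoid}
By the theorem of Markov and Post~\cite{Po}, there is a finitely presented monoid $\calw$ with unsolvable word problem. Let $\calx$ be the set of symbols $\ell_s,\ell'_s$, where $s$ runs over the generators. They act on $\calw$ by left and right multiplication by $s$. We write $\omega(w)$ for the action of a word $\omega$ in $\calx$ on $w\in\calw$. Let $\calr$ be the set of all pairs $(\ell_s,\ell'_{s'})$.

As a set with operators in which the pairs in $\calr$ commute, $\calw$ is generated by $q_0=1$ with finitely many relations. These are $\ell_s(q_0)=\ell'_s(q_0)$ and the defining relations of $\calw$, written in the $\ell_s$ and applied to $q_0$. Indeed, the first relations show that every element is a word in the $\ell_s$ applied to $q_0$, and that $\ell'_s$ appends $\ell_s$ to this word. The defining relations can then be applied anywhere in the word.

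Let $Q\subseteq\calw$ be the finite set of elements met in evaluating both sides of these relations letter by letter. Let $\calt$ be the finite set of steps $(a,q,q')$, with $q'=a(q)$, that are used. Then the following holds.
\begin{itemize}
\item[($*$)] Let $g_a$, $a\in\calx$, be maps of a set to itself with $g_ag_b=g_bg_a$ for $(a,b)\in\calr$. Let $m_q$, $q\in Q$, be elements with $g_a(m_q)=m_{q'}$ for $(a,q,q')\in\calt$. If $\omega(q_0)=\omega'(q_0)$, then $g_\omega(m_{q_0})=g_{\omega'}(m_{q_0})$.
\end{itemize}
Here $g_\omega$ is the composite along the word $\omega$.

Let $D$ be the algebra generated by the elements $a\in\calx$ and by $c_r,c'_r,p_r$ for $r\in\calr$, with the following relations. For $r=(a,b)$,
\[
p_rc_r=a,\qquad p_rc'_r=b,\qquad c_rb=c'_ra.
\]
The product of any two of the generators $c_r,c'_r$ $(r\in\calr)$ is zero, and so is every monomial with two or more occurrences of the other generators. Counting those occurrences gives $D=D_0\oplus D_1$, with $D_0^2=D_1^2=0$. Similarly, let $E=E_0\oplus E_1$ be generated by $d$ and $f$, where $d^2$ and all monomials with two or more letters $f$ are zero. Here $E_0=\QQ d$. Put $x=df\in E_1$. Both algebras are finite-dimensional and nilpotent. By Eq.~(\ref{eq:tK}) they are Rota--Baxter algebras with
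\[
\Gamma(D)=\kappa D_0\oplus tD_1,\qquad \Gamma(E)=\kappa^{-1}E_0\oplus(t-\lambda)E_1.
\]
On any Rota--Baxter $(D,E)$-bimodule define
\[
g_a(n)=P(anx),\qquad a\in\calx.
\]

\begin{lemma}\label{lem:comm}
For $r=(a,b)\in\calr$ we have $g_ag_b=g_bg_a$.
\end{lemma}
\begin{proof}
For $c\in D_0$, the graph contains $(\kappa c)(P(n)+tn)(\kappa^{-1}d)=cP(n)d+t\,cnd$. Hence $cP(n)d=P(cnd)$. Therefore
\[
g_ag_b(n)=P\big(p_rc_rP(bnx)df\big)=P\big(p_rP(c_rbnxd)f\big).
\]
In the same way $g_bg_a(n)=P(p_rP(c'_ranxd)f)$. Finally $c_rb=c'_ra$.
\end{proof}

We next build a bimodule on which the $g_a$ reproduce the action on $\calw$. Let $W$ be the space with basis $\calw$. Let $L_0=W\oplus\bigoplus_{r\in\calr}W_r$, where $W_r=\{w_r\mid w\in W\}$ is a copy of $W$. On $L=L_0\ot\QQ[\vep]/(\vep^2)$ define an $\vep$-linear left action of $D$ by
\[
a\cdot w=\vep\,a(w)\quad(a\in\calx),
\]
\[
c_r\cdot w=a(w)_r,\qquad c'_r\cdot w=b(w)_r,\qquad p_r\cdot w_r=\vep w\qquad(r=(a,b)),
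\]
for $w\in W$. Each generator kills the remaining summands of $L_0$. The relations of $D$ hold, the third one because $a(b(w))=b(a(w))$.

Let $L'_0$ have the basis $y,y'$. On $L'=L'_0\ot\QQ[\vep']/(\vep'^2)$ define an $\vep'$-linear right action of $E$ by $yd=y'$, $y'f=\vep'y$ and $y'd=yf=0$. Then $yx=\vep'y$. Put
\[
N=L\ot L'=N_0\oplus\vep N_0\oplus\vep'N_0\oplus\vep\vep'N_0,\qquad N_0=L_0\ot L'_0.
\]
Grade $N_0=N_0^{-1}\oplus N_0^0\oplus N_0^1$ by giving $W$, $W_r$, $y$, $y'$ the degrees $0$, $1$, $0$, $-1$. Let $\Gamma(N)$ be spanned by the elements
\begin{equation}\label{eq:model}
\kappa^{i+2}n,\qquad t\vep n,\qquad (t-\lambda)\vep'n,\qquad \kappa^i(n+t\vep\vep'n)\qquad(n\in N_0^i).
\end{equation}

\begin{lemma}\label{lem:model}
This makes $N$ a Rota--Baxter $(D,E)$-bimodule, and $g_a(w\ot y)=a(w)\ot y$ for $w\in\calw$.
\end{lemma}
\begin{proof}
Under $\delta$, the first three elements in Eq.~(\ref{eq:model}) give nonzero multiples of $n$, $\vep n$, $\vep'n$, because $\kappa^{i+2}\neq1$. The fourth gives a nonzero multiple of $\vep\vep'n$ modulo $N_0$. So $\Gamma(N)$ is a graph.

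We have $D_0N_0^i\subseteq N_0^{i+1}$ and $N_0^iE_0\subseteq N_0^{i-1}$. With Eq.~(\ref{eq:tK}), this shows that $\kappa D_0$ and $\kappa^{-1}E_0$ preserve each of the four families. The space $tD_1$ sends the first and fourth families into $t\vep N_0$ and kills the other two. The space $(t-\lambda)E_1$ sends the first and fourth into $(t-\lambda)\vep'N_0$ and kills the other two. So $\Gamma(N)$ is stable.

Finally $a(w\ot y)x=\vep\vep'(a(w)\ot y)$, and $P(\vep\vep'n)=n$ for $n\in N_0^0$.
\end{proof}

\subsection{A finite-dimensional marked bimodule}
We now express the steps in $\calt$ by finite-dimensional data.

\begin{prop}\label{pp:M}
There are a finite-dimensional left Rota--Baxter $D$-module $Z'$, a finite-dimensional right Rota--Baxter $E$-module $Z''$, and finitely many Rota--Baxter submodules $U_j\subseteq Z'$, $V_j\subseteq Z''$ with the following property. The bimodule
\[
M=(Z'\ot Z'')\Big/\sum_jU_j\ot V_j,
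\]
marked by the image of $\Gamma(Z'\ot Z'')$, has elements $m_q$, $q\in Q$, such that
\begin{enumerate}
\item $m_{q'}+t\,am_qx\in\Gamma(M)$ for all $(a,q,q')\in\calt$, and
\item there is a morphism $\beta:M\to N$ with $\beta(m_q)=q\ot y$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it Step 1: two commuting operators.} Let $X^0$ have a basis consisting of $Q$ and of symbols $w_\rho$ for $\rho\in\calt$. Let $X$ be obtained by adding basis elements $\xi_\rho,\eta_\rho$. Define operators $u,v$ on $X$ by $u=0$ and $v=-\lambda$ on $X^0$ and, for $\rho=(a,q,q')$, by
\[
u\xi_\rho=\eta_\rho,\qquad u\eta_\rho=-q'-\lambda\eta_\rho,\qquad
v\xi_\rho=w_\rho-\eta_\rho-\lambda\xi_\rho,\qquad v\eta_\rho=q'.
\]
Their eigenvalues lie in $\{0,-\lambda\}$. Both $uv$ and $vu$ send $\xi_\rho$ to $q'$ and kill $\eta_\rho$ and $X^0$. The operator $u+v+\lambda$ sends $\xi_\rho$ to $w_\rho$ and kills $\eta_\rho$ and $X^0$. Thus $uv=vu$, and
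\begin{equation}\label{eq:uv}
(u+t)(v+t)X=\operatorname{span}\{q'+tw_\rho\mid\rho=(a,q,q')\in\calt\}.
\end{equation}

{\it Step 2: the bimodule $M$.} On $\tilde D\ot X\ot\tilde E$ define two operators acting on the middle factor. The operator $\mathbf u$ is $u$, $u_\kappa$ or $0$, according as the left factor lies in $\QQ$, $D_0$ or $D_1$. The operator $\mathbf v$ is $v$, $v_{\kappa^{-1}}$ or $-\lambda$, according as the right factor lies in $\QQ$, $E_0$ or $E_1$. They commute with each other, $\mathbf u$ commutes with the action of $E$, and $\mathbf v$ commutes with that of $D$. The graph of $\mathbf u$ is
\[
\big((u+t)X\ \oplus\ \kappa D_0\ot(u+t)X\ \oplus\ tD_1\ot X\big)\ot\tilde E,
\]
which is stable under $\Gamma(D)$. In the same way the graph of $\mathbf v$ is stable under $\Gamma(E)$.

Let $M$ be the quotient by the subbimodule generated by the elements
\[
1\ot w_\rho\ot1-a\ot q\ot x,\qquad\rho=(a,q,q')\in\calt.
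\]
This subbimodule lies in $\tilde D\ot X^0\ot\tilde E$, where $\mathbf u=0$ and $\mathbf v=-\lambda$. So both operators descend to $M$. Put $\Gamma(M)=(\mathbf u+t)(\mathbf v+t)M$ and let $m_q$ be the class of $1\ot q\ot1$. Then (a) follows from Eq.~(\ref{eq:uv}).

{\it Step 3: the morphism.} Define a bimodule map $\beta:M\to N$ by
\[
q\mapsto q\ot y,\qquad w_\rho\mapsto a(q\ot y)x=\vep\vep'(q'\ot y),\qquad\xi_\rho,\eta_\rho\mapsto0.
\]
We check that $\beta(\Gamma(M))\subseteq\Gamma(N)$ on each summand of $\tilde D\ot X\ot\tilde E$. By Eqs.~(\ref{eq:model}) and~(\ref{eq:uv}), $\beta$ sends $(u+t)(v+t)X$ into $\Gamma(N)$. By Eq.~(\ref{eq:twist}), the contribution of $\tilde D_0\ot X\ot\tilde E_0$ to $\Gamma(M)$ is obtained from this space by multiplying by $\QQ+\kappa D_0$ on the left and $\QQ+\kappa^{-1}E_0$ on the right. So it also maps into $\Gamma(N)$. On $D_1\ot X\ot\tilde E_0$ we have $\mathbf u+t=t$, and since $\beta(X)\subseteq N_0+\vep\vep'N_0$, the contribution maps into $t\vep N_0$. Likewise the contribution of $\tilde D_0\ot X\ot E_1$ maps into $(t-\lambda)\vep'N_0$. That of $D_1\ot X\ot E_1$ is zero, as $t(t-\lambda)=0$.

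{\it Step 4: the presentation.} Let $\Lambda'$ be the unitary algebra of operators on $M$ generated by $D$ and $\mathbf u$. Let $\Lambda''$ be the one generated by $E$ and $\mathbf v$, written on the right. They are finite-dimensional, and $M$ is a $(\Lambda',\Lambda'')$-bimodule. Stability of the graph of $\mathbf u$ amounts to the identities
\[
P(c)\mathbf u=\mathbf u\big(P(c)+c\mathbf u+\lambda c\big),\qquad c\in D,
\]
in $\Lambda'$. So every left $\Lambda'$-module is a Rota--Baxter $D$-module. The same holds for $\Lambda''$ and $E$.

Present $M$ over $(\Lambda',\Lambda'')$ by generators $\mu_1,\dots,\mu_k$ and finitely many relations. A relation is a sum of terms $\alpha'\mu_i\alpha''$. By adding duplicates of generators, with relations $\mu_i-\mu_l=0$, we arrange that each relation has the form $\sum_{i=1}^k\alpha'_i\mu_i\alpha''_i=0$. Let $Z'$ and $Z''$ be the free modules over $\Lambda'$ and $\Lambda''$ with bases $e'_1,\dots,e'_k$ and $e''_1,\dots,e''_k$. Map $Z'\ot Z''$ onto $M$ by sending $e'_i\ot e''_i$ to $\mu_i$ and $e'_i\ot e''_l$ to $0$ for $i\neq l$. The kernel is generated by the pure tensors
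\[
e'_i\ot e''_l\quad(i\neq l),\qquad\Big(\sum_i\alpha'_ie'_i\Big)\ot\Big(\sum_ie''_i\alpha''_i\Big).
\]
Let $U_j$ and $V_j$ be the submodules generated by the two factors of the $j$-th of these tensors. Then the kernel is $\sum_jU_j\ot V_j$. The image of $\Gamma(Z'\ot Z'')$ is $(\mathbf u+t)(\mathbf v+t)M=\Gamma(M)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:undec}}
Choose distinct twists $\kappa_j\neq1$ such that $\kappa_j^{-1}\Gamma(Z')$ and $\kappa_j\Gamma(Z'')$ are graphs. Let $\hat U_j$ and $\hat V_j$ be copies of the modules $U_j$ and $V_j$. Put
\[
A=D\oplus Z'\oplus\bigoplus_j(\hat U_j\oplus\QQ\nu_j),\qquad
B=E\oplus Z''\oplus\bigoplus_j(\hat V_j\oplus\QQ\nu'_j).
\]
The product of $A$ is given by that of $D$, by the left actions of $D$ on $Z'$ and the $\hat U_j$, and by $\hat\zeta\nu_j=\zeta$ for $\zeta\in U_j$. All other products are zero. The product of $B$ is given by that of $E$, by the right actions of $E$, and by $\nu'_j\hat\zeta=\zeta$ for $\zeta\in V_j$. These are finite-dimensional nilpotent associative algebras. They are Rota--Baxter algebras, because the following graphs are closed under multiplication:
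\begin{align*}
\Gamma(A)&=\Gamma(D)\oplus\Gamma(Z')\oplus\bigoplus_j\big(\kappa_j^{-1}\Gamma(\hat U_j)\oplus\QQ\kappa_j\nu_j\big),\\
\Gamma(B)&=\Gamma(E)\oplus\Gamma(Z'')\oplus\bigoplus_j\big(\kappa_j\Gamma(\hat V_j)\oplus\QQ\kappa_j^{-1}\nu'_j\big).
\end{align*}
Fix a lift $\mathbf m\in Z'\ot Z''\subseteq A\ot B$ of $m_{q_0}$.

\begin{lemma}\label{lem:reduce}
Let $\omega,\omega'$ be words in $\calx$.
\begin{enumerate}
\item If $\omega(q_0)=\omega'(q_0)$, then $g_\omega(\varphi(\mathbf m))=g_{\omega'}(\varphi(\mathbf m))$ for every morphism $\varphi$ from $A\ot B$ to a Rota--Baxter $(A,B)$-bimodule.
\item There is one such morphism $\varphi_1:A\ot B\to N_1$ for which the converse holds for all $\omega,\omega'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The element $\nu_j\ot\nu'_j=\kappa_j\nu_j\ot_K\kappa_j^{-1}\nu'_j$ lies in $\Gamma(A\ot B)$ and has no $t$-component. So $\varphi$ kills it. Multiplying by $\hat U_j$ and $\hat V_j$, we see that $\varphi$ kills $U_j\ot V_j$. Hence $\varphi$ induces a morphism $\bar\varphi$ of marked $(D,E)$-bimodules on $M$. By Proposition~\ref{pp:M}(a), $g_a(\bar\varphi(m_q))=\bar\varphi(m_{q'})$ for $(a,q,q')\in\calt$. Now apply Lemma~\ref{lem:comm} and~($*$).

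(b) The left module $A'=Z'\oplus\bigoplus_j\QQ\nu_j$ is the quotient of $A$ by the left ideal $D\oplus\bigoplus_j\hat U_j$. Define $B'$ in the same way. Consider the following quotient of $A\ot B$:
\[
Y=(A'\ot B')\Big/\sum_j(U_j\oplus\QQ\nu_j)\ot(V_j\oplus\QQ\nu'_j)=M\oplus Y_1,
\]
\[
Y_1=\bigoplus_j\big(\nu_j\ot Z''/V_j\big)\oplus\bigoplus_j\big(Z'/U_j\ot\nu'_j\big)\oplus\bigoplus_{i\neq j}\QQ\,\nu_i\ot\nu'_j.
\]
The image of $\Gamma(A\ot B)$ in $Y_K$ is the direct sum of $\Gamma(M)$ and the spaces
\[
\nu_j\ot\kappa_j\Gamma(Z''/V_j),\qquad\kappa_j^{-1}\Gamma(Z'/U_j)\ot\nu'_j,\qquad\QQ\,\kappa_i\kappa_j^{-1}\nu_i\ot\nu'_j\quad(i\neq j).
\]
By the choice of the $\kappa_j$, these spaces form a graph in $(Y_1)_K$. On the subbimodule $M$, the algebras $A$ and $B$ act through the projections $A\to D$ and $B\to E$, which are Rota--Baxter homomorphisms. Let them act on $N$ in the same way. By Lemma~\ref{lem:push}, $\beta$ extends to a morphism from $Y$ to a Rota--Baxter bimodule $N_1\supseteq N$. Let $\varphi_1$ be the composite $A\ot B\to Y\to N_1$. By Lemma~\ref{lem:model}, $g_\omega(\varphi_1(\mathbf m))=\omega(q_0)\ot y$, and this determines $\omega(q_0)$.
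\end{proof}

Let $U$ be either of the two algebras in Theorem~\ref{thm:undec}. It is a Rota--Baxter $(A,B)$-bimodule. We will give a morphism $\varphi:A\ot B\to U$. We will also give a homomorphism from $U$ to a Rota--Baxter algebra containing $A$, $B$ and the bimodule $N_1$, which is the identity on $A$ and $B$ and carries $\varphi$ to $\varphi_1$. Then Lemma~\ref{lem:reduce} yields
\[
\omega(q_0)=\omega'(q_0)\ \text{ in }\calw\quad\Longleftrightarrow\quad g_\omega(\varphi(\mathbf m))=g_{\omega'}(\varphi(\mathbf m))\ \text{ in }U.
\]
The expressions on the right are computable from $\omega$ and $\omega'$. So the word problem of $\calw$ reduces to that of $U$, and the theorem follows.
\smallskip

\noindent{\it The free product.} Put $\varphi(a\ot b)=ab$. This is a morphism because $\Gamma(U)$ is a subalgebra. On $A\oplus B\oplus N_1$ keep the products of $A$ and $B$ and their actions on $N_1$, put $ab=\varphi_1(a\ot b)$, and set
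\[
BA=N_1A=BN_1=N_1N_1=0.
\]
This product is associative because $\varphi_1$ is a bimodule map. The graph $\Gamma(A)\oplus\Gamma(B)\oplus\Gamma(N_1)$ is a subalgebra because $\varphi_1$ is a morphism. The universal property of $U$ gives the required homomorphism.
\smallskip

\noindent{\it The unitarization.} Put $\varphi(a\ot b)=aP(1)b$. For $\gamma\in\Gamma(A)$ and $\gamma'\in\Gamma(B)$ we have $\gamma\gamma'=0$ in $(A\times B)_K$. Hence $\gamma P(1)\gamma'=\gamma(P(1)+t)\gamma'\in\Gamma(U)$, and $\varphi$ is a morphism.

Mark the subbimodule $(A\ot B)\oplus(A\ot1)\oplus(1\ot B)$ of $\tilde A\ot\tilde B$ by
\[
\Gamma(A\ot B)\oplus(\Gamma(A)\ot1)\oplus(1\ot\Gamma(B)).
\]
By Lemma~\ref{lem:push}, $\varphi_1$ extends to a morphism from it to a Rota--Baxter bimodule $N_2=N_1\oplus(A\ot1)\oplus(1\ot B)$. Let $R=(A\times B)\oplus N_2$ be the square-zero extension with $BN_2=N_2A=0$. It is a Rota--Baxter algebra, whose graph is the sum of the three graphs. Define $\Delta:R\to R$ by
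\[
\Delta(a)=-a\ot1,\qquad\Delta(b)=1\ot b,\qquad\Delta(N_2)=0.
\]
This is a derivation. In particular $\Delta(a)b+a\Delta(b)=-\varphi_1(a\ot b)+\varphi_1(a\ot b)=0=\Delta(ab)$. It preserves $\Gamma(R)$.

Form the Ore extension $\hat R=\bigoplus_{n\geq0}\tilde Re^n$, in which $er=re+\Delta(r)$ for $r\in R$. The space $e\QQ[e]\oplus\Gamma(R)\QQ[e]$ is a subalgebra of $\hat R_K$. Apply to it the automorphism of $\hat R_K$ that fixes $\tilde R_K$ and sends $e$ to $e+t$. We get the subalgebra spanned by $(e+t)^n$, $n\geq1$, and by $\gamma(e+t)^n$, $n\geq0$, $\gamma\in\Gamma(R)$. Under $\delta$ these elements go to $\QQ[e]$ and $R\,\QQ[e]$, with leading terms $ne^{n-1}$ and $\delta(\gamma)e^n$. So this subalgebra is a graph. It makes $\hat R$ a unitary Rota--Baxter algebra that contains $R$ and has $P(1)=e$. The induced homomorphism $U\to\hat R$ sends $\varphi(a\ot b)$ to
\[
aeb=abe+a\Delta(b)=\varphi_1(a\ot b).
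\]
This completes the proof of Theorem~\ref{thm:undec}.\qed

\end{document}
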